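\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all,cmtip]{xy}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\B}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Gray}{\mathrm{Gray}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Lax}{\mathrm{Lax}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\Algl}{\mathrm{Alg}^{\mathrm{lax}}}
\newcommand{\Mon}{\mathrm{Mon}^{\mathrm{lax}}}

\begin{document}
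\title{The tricategories of monoidal bicategories in higher algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Monoidal, braided, sylleptic and symmetric monoidal bicategories each form a tricategory, with lax monoidal functors, monoidal transformations and monoidal modifications as cells. We prove that these tricategories are equivalent to the $(\infty,3)$-categories of $\E_k$-monoidal bicategories and lax $\E_k$-monoidal functors, for $k=1,2,3,\infty$ in turn. This extends Stenzel's bijections between equivalence classes to all cells, invertible or not.
\end{abstract}

\maketitle

\section{Introduction}

There are two established ways to say how commutative the tensor product of a bicategory is. The first lists coherence cells and axioms. It goes back to Kapranov and Voevodsky \cite{KV}, took its present form in \cite{BN,DS,Cr}, and distinguishes monoidal, braided, sylleptic and symmetric bicategories. The second asks for an algebra over the little cubes operad $\E_k$ in the cartesian monoidal $\infty$-category $\B$ of bicategories \cite{HA}. Examples tend to be built in the first language and general theorems tend to be proved in the second, so one would like to pass between them without loss.

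Stenzel recently showed that the two approaches give the same objects, and the same strong morphisms, up to equivalence \cite[Theorem 1.1]{St1}. His comparison is a family of bijections, constructed fibre by fibre inside an $(\infty,1)$-category. As he points out, it does not reach lax monoidal functors or non-invertible transformations. Much of 2-dimensional algebra depends on these. A pseudomonoid is a lax monoidal functor out of the terminal bicategory; the right adjoint of a strong monoidal functor is usually only lax; and the unit and counit of such an adjunction are usually not invertible.

We compare the two theories with all of these cells included. Write $\Algl_{\E_k}(\B)$ for the $(\infty,3)$-category of $\E_k$-algebras in $\B$ and lax $\E_k$-monoidal functors (Definition~\ref{def_lax}). On the left-hand sides below, braces denote the tricategory with the stated objects, the lax monoidal functors of the matching kind, and all monoidal transformations and modifications of that kind, in the sense of \cite{DS}.

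\begin{theorem}\label{thm_main}
There are equivalences of $(\infty,3)$-categories
\begin{enumerate}
\item $\{$monoidal bicategories$\}\simeq\Algl_{\E_1}(\B)$;
\item $\{$braided monoidal bicategories$\}\simeq\Algl_{\E_2}(\B)$;
\item $\{$sylleptic monoidal bicategories$\}\simeq\Algl_{\E_3}(\B)$;
\item $\{$symmetric monoidal bicategories$\}\simeq\Algl_{\E_k}(\B)$ for $4\leq k\leq\infty$.
\end{enumerate}
They commute with the forgetful functors between the four cases and to $\B$. They restrict to equivalences between the tricategories of strong monoidal functors and the $(\infty,3)$-categories $\Alg_{\E_k}(\B)$.
\end{theorem}

Each tricategory is regarded as an $(\infty,3)$-category through its usual semi-strict model, a Gray-category whose objects are Gray monoids (Definition~\ref{def_mon} and Remark~\ref{rem_weak}). Restricting to strong functors and taking equivalence classes recovers Stenzel's theorem, which our proof does not use. Section~\ref{sec_var} treats oplax functors and, at the level of hom-bicategories, lax natural transformations.

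The proof has three parts. For the objects, we read the classical axioms as a presentation of an operad $\M_k$ in 2-categories, and show that $\M_k$ is the 2-truncation of $\E_k$. For the morphisms, we express a lax monoidal functor as a section of a map of operads whose fibres are 1-types. Such sections only depend on a 2-dimensional approximation of $\E_k$. The coherence theorems for monoidal \emph{categories} provide one, and its cells correspond one by one to the data and axioms of \cite{DS}. For composition, we map both sides to a common category of diagrams, over which compatibility with composition is a property and needs no further coherence data.

\paragraph{Outline}
Section~\ref{sec_infty} shows how to compute lax monoidal functors cell by cell. Section~\ref{sec_gray} sets up the classical structures and determines the homotopy types of the operads $\M_k$. Section~\ref{sec_proof} proves Theorem~\ref{thm_main}.

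\paragraph{Related work}
The closest work is \cite{St1}, which is applied to pseudomonoids in \cite{St2}. The braided and symmetric cases of Theorem~\ref{thm_operads} are semi-strict forms of the coherence theorems of Gurski \cite{Gu} and Gurski--Osorno \cite{GO}. We include short proofs, together with the sylleptic case that those papers leave open. Batanin \cite{Ba} derives coherence laws for $\E_k$-spaces from cells of configuration spaces, and Barkan \cite{Bk} and Liu \cite{Liu} bound the data needed for an $\E_k$-algebra in an $(n,1)$-category. These three papers concern invertible coherence cells. The idea of treating lax monoidal functors as algebras is due to Day \cite{Day}, and we use its $\infty$-categorical form due to Glasman \cite{Gl} and Lurie \cite{HA}. Another approach to lax morphisms in higher categories is given in \cite{JFS}.

\section{Lax monoidal functors of $(\infty,2)$-categories}\label{sec_infty}

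Section~\ref{sec_prelim} fixes conventions and defines the right-hand sides of Theorem~\ref{thm_main}. Section~\ref{sec_one} describes how a lax monoidal functor interacts with a single operation, and Section~\ref{sec_cells} with a cell of operations.

\subsection{Preliminaries}\label{sec_prelim}

Let $\Gray$ be the category of 2-categories and 2-functors, with the pseudo Gray tensor product $\otimes$ and internal hom $[A,B]$. It is a symmetric monoidal model category \cite{La1,La2}. The weak equivalences are the biequivalences, every object is fibrant, and a 2-category is cofibrant if and only if its underlying category is free on a graph. Since $A\otimes B\to A\times B$ is a biequivalence, the localisation $\Gray\to\B$ is symmetric monoidal for the cartesian structure on $\B$. The exponential $B^A$ in $\B$ is the bicategory of pseudofunctors, pseudo-natural transformations and modifications. For cofibrant $A$, the 2-category $[A^{\otimes r},B]$ is a model of $B^{A^r}$.

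By \cite{Ca}, $\B$ is the $\infty$-category of those $(\infty,2)$-categories whose hom-objects are ordinary categories. Its bigroupoids are the homotopy 2-types, and we write $X^{\simeq}$ for the core of $X$. An $(\infty,3)$-category is an $\infty$-category enriched in $(\infty,2)$-categories \cite{GH}. Every Gray-category yields one by change of base along $\Gray\to\B$.

We write $\cdot$ for composition of 1-cells and for whiskering, and $\circ$ for vertical composition of 2-cells. A map of bicategories is a \emph{full embedding} if it is an equivalence on hom-categories. Since the hom-categories of a pullback are pullbacks, we have the following.

\begin{lemma}\label{lem_diag}
If $X\to Y$ is locally faithful, its diagonal $X\to X\times_YX$ in $\B$ is locally fully faithful. If $X\to Y$ is locally fully faithful, its diagonal is a full embedding.\qed
\end{lemma}

Operads are symmetric, and have one colour unless stated otherwise. We pass freely between topological operads and $\infty$-operads. Call an operad $\M$ in $\Gray$ \emph{groupoidal} if each $\M(r)$ is a bigroupoid. Localisation turns such an $\M$ into an $\infty$-operad, and a strict $\M$-algebra into an $\M$-algebra in $\B$ \cite{CH,Ha}. We keep the same names for these.

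Let $\cO$ be an $\infty$-operad. An $\cO$-algebra $A$ in $\B$ classifies a cocartesian fibration $A^{\otimes}\to\cO^{\otimes}$ of $(\infty,2)$-categories. The next definition is the standard one; compare \cite[Section 2.1.3]{HA} and \cite[Section 2.2]{HN}.

\begin{definition}\label{def_lax}
A \emph{lax $\cO$-monoidal functor} $A\to B$ is a functor $A^{\otimes}\to B^{\otimes}$ over $\cO^{\otimes}$ which preserves cocartesian lifts of inert morphisms. It is \emph{strong} if it preserves all cocartesian morphisms. The lax $\cO$-monoidal functors span a full sub-$(\infty,2)$-category $\Lax_{\cO}(A,B)$ of $\Fun_{\cO^{\otimes}}(A^{\otimes},B^{\otimes})$. These are the hom-objects of the $(\infty,3)$-category $\Algl_{\cO}(\B)$.
\end{definition}

By straightening, the strong functors give $\Alg_{\cO}(\B)$. Unstraightening commutes with powers, so for every $(\infty,2)$-category $K$ we have a natural equivalence
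\begin{equation}\label{eq_power}
\Map(K,\Lax_{\cO}(A,B))\simeq\Lax_{\cO}(A,B^K)^{\simeq}.
\end{equation}

A point $w\in\cO(r)$ acts on $B$ by a pseudofunctor $w_B\colon B^r\to B$. A path $p$ acts by a pseudo-natural equivalence $p_B$, and a homotopy of paths $c$ by an invertible modification $c_B$. A multimorphism of $B^{\otimes}$ over $w$ is a 1-cell $\phi\colon w_B(x_1,\dots,x_r)\to z$, and the cocartesian ones are the equivalences. Multimorphisms compose by the rule
\begin{equation}\label{eq_multi}
\phi(\psi_1,\dots,\psi_r)=\phi\cdot w_B(\psi_1,\dots,\psi_r).
\end{equation}

\subsection{Compatibility with one operation}\label{sec_one}

Fix $\cO$-algebras $A$ and $B$ in $\B$, and $w\in\cO(r)$. Let $H_w(A,B)$ be the pullback of $B^{A^r\times[1]}\to B^{A^r}\times B^{A^r}$ along the map $f\mapsto(w_Bf^r,fw_A)$ out of $B^A$. Its cells are as follows.
\begin{itemize}
\item An object is a pseudofunctor $f$ with a pseudo-natural transformation $\chi_w\colon w_Bf^r\to fw_A$.
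\item A 1-cell is a pseudo-natural transformation $\theta\colon f\to f'$ with an invertible modification
\[\theta_w\colon\theta w_A\cdot\chi_w\Rightarrow\chi'_w\cdot w_B\theta^r.\]
\item A 2-cell is a modification $s\colon\theta\Rightarrow\theta'$ such that
\begin{equation}\label{eq_M}\tag{M}
\theta'_w\circ(sw_A\cdot\chi_w)=(\chi'_w\cdot w_Bs^r)\circ\theta_w.
\end{equation}
\end{itemize}
The projection $H_w(A,B)\to B^A$ is locally faithful, and $H_w(A,B^K)\simeq H_w(A,B)^K$.

Let $A_w$ be the comma object of $w_A$ and $1_A$, that is, the bicategory of multimorphisms $\phi\colon w_A(x)\to z$. It has projections $\mathrm{in}\colon A_w\to A^r$ and $\mathrm{out}\colon A_w\to A$.

\begin{lemma}\label{lem_yoneda}
The bicategory of pairs $(f,F)$, where $f\colon A\to B$ and $F\colon A_w\to B_w$ lies over $f^r\times f$, is equivalent to $H_w(A,B)$. The two directions are given by $\chi_{w,x}=F(1_{w_A(x)})$ and $F(\phi)=f\phi\cdot\chi_w$.
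\end{lemma}
\begin{proof}
By the universal property of $B_w$, a map $F$ over $f^r\times f$ amounts to a transformation $w_Bf^r\,\mathrm{in}\to f\,\mathrm{out}$. The section $i\colon x\mapsto 1_{w_A(x)}$ is left adjoint to $\mathrm{in}$, with invertible unit and with counit $(1,\phi)$ at $\phi$. Hence restriction along $i$ is an equivalence from transformations $G\,\mathrm{in}\to G'$ to transformations $G\to G'i$, and its inverse composes with the counit. As $\mathrm{out}\,i=w_A$, this proves the statement on cores. Both sides commute with powers in $B$, so the full statement follows on replacing $B$ by $B^K$.
\end{proof}

\subsection{Attaching cells to an operad}\label{sec_cells}

A map $P\to\cO$ makes $A$ and $B$ into $P$-algebras. We study $\Lax_P(A,B)$ as a functor of $P$.

\begin{proposition}\label{prop_day}
There is a coloured $\infty$-operad $\D$ over $\cO$, natural in $B$, with the following properties.
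\begin{enumerate}
\item $\Lax_P(A,B)^{\simeq}\simeq\Map_{/\cO}(P,\D)$, naturally in $P$.
\item The space of colours of $\D$ is $\Map(A,B)$. The operations $(f_1,\dots,f_r)\to g$ over $w\in\cO(r)$ form the groupoid of pseudo-natural transformations $w_B(f_1,\dots,f_r)\to gw_A$ and invertible modifications, naturally in $w$.
\item The composite of $\chi$ over $w$ with $\chi_1,\dots,\chi_r$ over $w_1,\dots,w_r$ is
\begin{equation}\label{eq_day}
\chi\big((w_1)_A,\dots,(w_r)_A\big)\cdot w_B(\chi_1,\dots,\chi_r),
\end{equation}
naturally in all arguments.
\end{enumerate}
\end{proposition}
\begin{proof}
If $A$ and $B$ are $\infty$-categories, we take the Day convolution operad $\Fun^{\cO}(A,B)^{\otimes}$ of \cite[Section 2.2.6]{HA}, for which (1) and (2) are proved there. Its evaluation map to $B^{\otimes}$ is a map of operads. It sends $\chi$, paired with the cocartesian multimorphism $1_{w_A(x)}$, to the component $\chi_x$. So composition is computed componentwise by \eqref{eq_multi}, which gives (3).

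In general, view an $(\infty,2)$-category $X$ as a simplicial $\infty$-category $X_{\bullet}$, where $X_n$ has the objects of $X$ and the mapping spaces $\Map([n],X(x,y))$. This merely exchanges the two directions of a 2-fold complete Segal space. Thus $X\mapsto X_{\bullet}$ is fully faithful, preserves limits, and sends $\infty$-categories to constant objects. Moreover $(A^{\otimes})_n=(A_n)^{\otimes}$, and its cocartesian morphisms come from $n=0$. Therefore the end
\[\D=\int_{[n]\in\Delta}\Fun^{\cO}(A_n,B_n)^{\otimes},\]
formed in operads over $\cO$, satisfies (1). Colours and operations of a limit are computed as limits. Here they give the spaces of maps $A\to B$, and of maps $A^r\times[1]\to B$ with prescribed ends. So (2) and (3) carry over.
\end{proof}

\begin{corollary}\label{cor_conn}
If the homotopy fibres of all maps $P(r)\to\cO(r)$ are simply connected, then restriction $\Lax_{\cO}(A,B)\to\Lax_P(A,B)$ is an equivalence.
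\end{corollary}
\begin{proof}
The map $\D\to\cO$ has 1-truncated fibres on spaces of operations. Such maps are right orthogonal to those which are surjective on colours and have simply connected fibres on spaces of operations \cite[Proposition 7.5.3]{LMRSW}. This gives the claim on cores. Now apply \eqref{eq_power}.
\end{proof}

\begin{corollary}\label{cor_cell}
Let $P'\to\cO$ be obtained from $P\to\cO$ by freely attaching a $d$-cell in arity $r$, and let $w\in\cO(r)$ be the image of a point of that cell. Then there is a pullback square
\[\xymatrix{
\Lax_{P'}(A,B)\ar[r]\ar[d] & H_w(A,B)\ar[d]\\
\Lax_P(A,B)\ar[r] & H_w(A,B)^{S^{d-1}},
}\]
in which the power is taken over $B^A$ and the right-hand map is the diagonal. For the trivial operad $P$ we have $\Lax_P(A,B)\simeq B^A$.
\end{corollary}
\begin{proof}
Fix a colour $f$ of $\D$. To extend a map $P\to\D$ with this colour over the new cell is to extend a section of $\D(f,\dots,f;f)\to\cO(r)$ from $S^{d-1}$ to $D^d$. Over the disc this fibration is trivial, and its fibre is that of $H_w(A,B)^{\simeq}$ over $f$. This gives the square on cores, naturally in $B$. Now apply \eqref{eq_power}. The last claim follows in the same way from the description of the colours.
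\end{proof}

\section{The 2-dimensional algebra of Gray monoids}\label{sec_gray}

Section~\ref{sec_ops} introduces the operads $\M_k$, and Section~\ref{sec_types} compares them with the little cubes operads. Section~\ref{sec_functors} puts the classical morphisms and higher cells into a uniform shape.

\subsection{Braidings and syllepses as operads}\label{sec_ops}

A Gray monoid is a monoid in $\Gray$. We write its product by juxtaposition and its unit as $I$. In the equations below we omit all whiskering.

\begin{definition}[\cite{DS,Cr}]\label{def_braid}
A \emph{braiding} on a Gray monoid consists of a pseudo-natural adjoint equivalence $R_{x,y}\colon xy\to yx$, with adjoint $R^{\bullet}$, and invertible modifications
\[R_{x|y,z}\colon yR_{x,z}\cdot R_{x,y}z\Rightarrow R_{x,yz},\qquad R_{x,y|z}\colon R_{x,z}y\cdot xR_{y,z}\Rightarrow R_{xy,z}.\]
All of these data are identities whenever a variable is $I$. For a 1-cell $g$, denote the naturality cells by $R_{g,y}\colon yg\cdot R\Rightarrow R\cdot gy$ and $R_{x,g}\colon gx\cdot R\Rightarrow R\cdot xg$. The axioms are
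\begin{align}
R_{x|yz,t}\circ R_{x|y,z}&=R_{x|y,zt}\circ R_{x|z,t},\tag{B1}\\
R_{xy,z|t}\circ R_{x,y|t}&=R_{x,yz|t}\circ R_{y,z|t},\tag{B2}\\
R_{x,y|zt}\circ R_{x|z,t}\circ R_{y|z,t}&=R_{xy|z,t}\circ R_{x,y|z}\circ R_{x,y|t}\circ\Sigma,\tag{B3}\\
R_{x|z,y}^{-1}\circ R_{x,R_{y,z}}\circ R_{x|y,z}&=R_{x,y|z}^{-1}\circ R_{R_{x,y},z}^{-1}\circ R_{y,x|z},\tag{B4}
\end{align}
where $\Sigma$ is the interchanger of $R_{x,z}$ and $R_{y,t}$. We call the common value in (B4) the Yang--Baxter cell $Y_{x,y,z}$.

A \emph{syllepsis} is an invertible modification $\nu_{x,y}\colon R_{y,x}\cdot R_{x,y}\Rightarrow 1$ such that
\begin{align}
\nu_{x,yz}\circ R_{y,z|x}\circ R_{x|y,z}&=\nu_{x,y}\circ\nu_{x,z},\tag{S1}\\
\nu_{xy,z}\circ R_{z|x,y}\circ R_{x,y|z}&=\nu_{y,z}\circ\nu_{x,z}.\tag{S2}
\end{align}
It is a \emph{symmetry} if $R_{x,y}\cdot\nu_{x,y}=\nu_{y,x}\cdot R_{x,y}$.
\end{definition}

Putting $y=z=I$ in (S1) and $x=y=I$ in (S2) shows that $\nu_{x,I}$ and $\nu_{I,z}$ are identities.

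The definition is a presentation of operads $\M_1\to\M_2\to\M_3\to\M_4$ in $\Gray$. Their strict algebras are the plain, braided, sylleptic and symmetric Gray monoids. We put $\M_k=\M_4$ for $4\leq k\leq\infty$, and also index arities by finite sets $S$ of \emph{letters}.

The objects of $\M_k(S)$ are the words containing each letter once, and $\M_1(S)$ is discrete. Let $k\geq2$. The Gray tensor product imposes no interchange law on 1-cells. So the underlying category of $\M_k(S)$ is free on the arrows $aR_{u,v}b$ and $aR^{\bullet}_{u,v}b$, where $a,b,u,v$ are words and $u,v$ are non-empty.

The 2-cells of a Gray tensor product are generated by those of its factors and by interchangers. Two occurrences of $R$ in an operadic composite are either disjoint or nested. Hence the 2-cells of $\M_k(S)$ are generated, under composition, inverses, mates and multiplication by words, by
\begin{equation}\label{eq_gens}
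\text{units and counits},\quad\text{interchangers of disjoint arrows},\quad R_{g,v},\quad R_{u,g},\quad R_{u|v,v'},\quad R_{u,u'|v},
\end{equation}
together with the cells $\nu_{u,v}$ if $k\geq3$. In particular $\M_k$ is groupoidal, and $\M_k(0)$ and $\M_k(1)$ are terminal.

\begin{proposition}\label{prop_rect}
Every $\M_k$-algebra in $\B$ is equivalent to a strict $\M_k$-algebra whose underlying 2-category is cofibrant.
\end{proposition}
\begin{proof}
We use Haugseng's rectification theorem \cite[Theorem 4.10]{Ha}. It concerns a $\Sigma$-cofibrant operad in a symmetric monoidal model category with cofibrant unit, such that the model structure transfers to strict algebras. It states that the strict algebras then present the $\infty$-category of algebras in the localisation. Cofibrant algebras over such an operad have cofibrant underlying objects \cite[Section 5]{BM}. So we need only check the two hypotheses.

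The symmetric group acts freely on the graph that generates $\M_k(S)$. To lift equivariantly against a trivial fibration, choose lifts of one vertex and one edge in each orbit; the 2-cells then lift uniquely. So $\M_k$ is $\Sigma$-cofibrant.

As all objects are fibrant, the model structure transfers provided that every algebra $A$ has a path object in algebras \cite[Lemma 2.3]{SS}. Take the usual path object in $\Gray$. Its objects are adjoint equivalences $\phi\colon x\to x'$, its 1-cells are squares filled by an invertible 2-cell, and its 2-cells are compatible pairs of 2-cells. For $\psi\colon y\to y'$ put $\phi\psi=\phi y'\cdot x\psi$. Multiply a square by an object by pasting it with an interchanger. This product is strictly associative and unital. Define $R_{\phi,\psi}$ to be the square with sides $R_{x,y}$ and $R_{x',y'}$, filled by the two naturality cells of $R$ and the interchanger of $\phi$ and $\psi$. Define $R^{\bullet}$ likewise.

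For each structural 2-cell, take the pair of its instances at the two ends. These pairs are compatible because the structural 2-cells of $A$ are modifications. The axioms hold because they hold at both ends. The two projections and the inclusion of the identities are strict maps of algebras, as required.
\end{proof}

\subsection{The homotopy types of the operads}\label{sec_types}

Identifying isomorphic 1-cells turns $\M_2$ into the operad for braided strict monoidal categories, which is the operad of coloured braids \cite{JS}. It turns $\M_3$ and $\M_4$ into the operad for permutative categories, whose groupoids are contractible \cite{ML}. So only $\pi_2$ remains to be computed.

The next proof reduces braids to crossings and then uses the tetrahedron equation, as in Deligne's work on braid group actions \cite{De}. The derivation of that equation from naturality is due to Kapranov and Voevodsky \cite{KV}.

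\begin{lemma}\label{lem_braided}
$\pi_2\M_2(S)=0$.
\end{lemma}
\begin{proof}
The configuration space of $S$ in the plane is aspherical \cite{FN}, and is homotopy equivalent to the Salvetti complex $Z$ \cite{Sa}. This complex has a cell for each word together with a division into consecutive blocks, namely the product of the permutohedra of the blocks. Its edges are the \emph{crossings} $aR_{x,y}b$ of two letters $x,y$. Its 2-cells are the squares and hexagons of the braid relations. Its 3-cells are cubes, hexagonal prisms, and permutohedra on four letters.

The 2-type of the 2-skeleton $Z^2$ is the 2-category freely generated by the edges as adjoint equivalences and by the faces as invertible 2-cells. Define a 2-functor $j$ from it to $\M_2(S)$ by sending squares to interchangers and hexagons to Yang--Baxter cells. The boundaries of the 3-cells generate $\pi_2Z^2$ as a module over $\pi_1$. It is thus enough to show that $j$ is surjective on $\pi_2$ and kills these boundaries.

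\emph{Surjectivity.} For each 1-cell $g$ we define a composite $\bar g$ of crossings and their adjoints, and an invertible 2-cell $\epsilon_g\colon\bar g\Rightarrow g$. For $g=R_{u,v}$, first split off the letters of $u$ from the left by cells $R_{x,u'|v}$. Then split off the letters of $v$ from the left by cells $R_{x|y,v'}$. Extend this to products with words, to composites, and by mates to $R^{\bullet}$.

The \emph{reduction} of $\gamma\colon g\Rightarrow h$ is $\epsilon_h^{-1}\circ\gamma\circ\epsilon_g$. Call $\gamma$ \emph{good} if its reduction lies in the image of $j$. Units and counits are good, and good cells are closed under composition, whiskering, inverses, mates and multiplication by words. We go through the remaining generators in \eqref{eq_gens}.
\begin{enumerate}
\item[(a)] The cell $R_{u,u'|v}$ reduces to an identity. This holds by definition if $u$ is a letter, and in general by (B2) and induction on the length of $u$. In the same way, (B1) shows that $R_{x|v,v'}$ reduces to an identity when $x$ is a letter.
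\item[(b)] Interchangers are natural in 2-cells and compatible with composition of 1-cells. So they reduce to pastings of squares.
\item[(c)] The cell $R_{u|v,v'}$ is good by (B3), (a), (b) and induction on the length of $u$.
\item[(d)] The cell $R_{g,v}$ is natural in $g$ and compatible with composition, so we may assume that $g=aR_{x,y}b$ is a crossing. Since $R_{-|-,-}$ is a modification, (c) lets us assume that $v$ is a letter $z$. Since $R_{-,-|-}$ is a modification, (a) shows that the reduction of $R_{g,z}$ is the reduction of $R_{R_{x,y},z}$ pasted with one square for each letter of $a$ and $b$. By the right-hand side of (B4), the cell $R_{R_{x,y},z}$ reduces to $Y_{x,y,z}^{-1}$.
\item[(e)] In the same way, the case of $R_{u,g}$ comes down to that of $R_{x,R_{y,z}}$. By the left-hand side of (B4), this reduces to $Y_{x,y,z}$.
\end{enumerate}
So every 2-cell is good. An automorphism of an identity 1-cell is its own reduction, and hence lies in the image of $j$.

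\emph{The 3-cells.} A cube commutes by naturality of the interchanger with respect to another interchanger. A prism commutes by its naturality with respect to a Yang--Baxter cell. For the permutohedron on $xyzt$, apply naturality of $R_{-,t}$ to $Y=Y_{x,y,z}\colon g\Rightarrow g'$:
\[Yt\circ R_{g,t}=R_{g',t}\circ tY.\]
By (d), each of $R_{g,t}$ and $R_{g',t}$ reduces to a pasting of three hexagons and three squares. These are faces of this permutohedron in which $t$ is crossed. The reduced equation therefore says that $j$ kills a certain map from $S^2$ to the boundary sphere of the permutohedron. This map covers the face $Yt$ exactly once, so it has degree $\pm1$.
\end{proof}

For the sylleptic case we use a construction of Sinha \cite{Si}. Let $X$ be a space or a 2-category with an involution. Let $\mathsf{C}X(S)$ be the object of equivariant maps from the set of ordered pairs of distinct letters to $X$. It is a product of copies of $X$, one for each 2-element subset of $S$. These objects form an operad: in $\gamma\circ_s\delta$, a pair inside the inserted block takes its coordinate from $\delta$, and every other pair takes it from $\gamma$. If $\cO$ is an operad with $\cO(0)$ and $\cO(1)$ terminal, then inserting the constant in all but two places defines a natural map of operads
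\[\rho\colon\cO\to\mathsf{C}(\cO(2)).\]

\begin{lemma}\label{lem_sylleptic}
The map $\M_2(2)\to\M_3(2)$ is equivariantly equivalent to the equator $S^1\to\tau_{\leq2}S^2$ with the antipodal actions. The map $\rho\colon\M_3\to\mathsf{C}(\M_3(2))$ is an equivalence, and each $\M_4(S)$ is contractible.
\end{lemma}
\begin{proof}
On two letters, the only non-identity generators are the adjoint equivalences $R_{x,y}$, $R_{y,x}$ and the cells $\nu_{x,y}$, $\nu_{y,x}$. Every instance of (B1)--(B4), (S1) or (S2) has a variable equal to $I$ and is a tautology, and so is every naturality relation. Thus $\M_3(2)$ is presented by the antipodal cell structure on $S^2$, whose 1-skeleton presents $\M_2(2)$. The generator of $\pi_2S^2$ is the difference of the two hemispheres, and the symmetry axiom kills it.

For general $S$ put $X'=\M_2(S)$ and $X=\M_3(S)$. As $X$ is simply connected, $\pi_2X=H_2X$. Consider the exact sequence
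\[H_2X'\longrightarrow H_2X\longrightarrow H_2(X,X')\xrightarrow{\ \partial\ }H_1X'.\]
By Lemma~\ref{lem_braided}, $\M_2$ is equivalent to the operad of coloured braids, and hence to $\E_2$ \cite[Chapters 5 and 6]{Fr}. The homology operad of $\E_2$ is generated by binary classes of degrees $0$ and $1$ \cite{Co}. So $H_2X'$ is spanned by operadic composites of two classes of degree $1$. Since $\M_3$ has no homology in degree $1$, the first map of the sequence vanishes.

The space $X$ arises from $X'$ by attaching the 2-cells $a\nu_{u,v}b$ and then cells of higher dimension. So the classes of these 2-cells generate $H_2(X,X')$. Each is obtained from $\nu$ by composing with points of the connected spaces of $\M_2$. Its class therefore depends only on the sets of letters in $u$ and in $v$. By (S1) and (S2) it is additive in both sets. Hence $H_2(X,X')$ is generated by classes $[\nu_{x,y}]$ indexed by ordered pairs of distinct letters.

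Both $\partial[\nu_{x,y}]$ and $\partial[\nu_{y,x}]$ are the class of the full twist of $x$ and $y$, and these twists form a basis of $H_1X'$. So the kernel of $\partial$ is generated by the differences $[\nu_{x,y}]-[\nu_{y,x}]$. It follows that $\pi_2X$ is generated by classes $\sigma_{x,y}$, one for each 2-element subset. Here $\sigma_{x,y}$ is the generator of $\pi_2\M_3(\{x,y\})$ multiplied by a word in the remaining letters.

The map $\rho$ takes these generators to the standard basis of $\pi_2$ of a product of copies of $\tau_{\leq2}S^2$. It is thus an isomorphism on $\pi_2$ between simply connected 2-types. Finally, $\M_4(S)$ arises from $X$ by imposing relations between 2-cells, and these kill every $\sigma_{x,y}$.
\end{proof}

\begin{theorem}\label{thm_operads}
For $1\leq k\leq\infty$ there is an equivalence of $\infty$-operads $\M_k\simeq\tau_{\leq2}\E_k$. These equivalences are compatible with the maps that increase $k$.
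\end{theorem}
\begin{proof}
We use the Fulton--MacPherson model of $\E_k$, which is a point in arities $0$ and $1$ and is $S^{k-1}$ in arity $2$. The case $k=1$ is clear. For $k\geq4$ both operads are terminal, as $\E_k(S)$ is $(k-2)$-connected.

For $k=2$, Lemma~\ref{lem_braided} and \cite[Chapters 5 and 6]{Fr} give a chain of equivalences through the operads of coloured and of parenthesised braids,
\[\M_2\to\mathsf{CoB}\leftarrow\mathsf{PaB}\to\Pi_1\E_2\leftarrow\E_2.\]
It extends the equivalence for $k=1$, and all its terms are trivial in arities $0$ and $1$.

The space $\E_3(S)$ is simply connected, and $\rho\colon\E_3(S)\to\mathsf{C}(S^2)(S)$ is an isomorphism on $H_2$ \cite{Co}. With Lemma~\ref{lem_sylleptic} we obtain
\[\M_3\simeq\mathsf{C}(\tau_{\leq2}S^2)\simeq\tau_{\leq2}\E_3.\]
This extends the case $k=2$, because $\rho$ is natural along the chain above and both $\M_2\to\M_3$ and $\E_2\to\E_3$ are the equator in arity $2$.
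\end{proof}

\subsection{Monoidal functors, transformations and modifications}\label{sec_functors}

\begin{definition}
A \emph{2-skeleton} of a groupoidal operad $\M$ in $\Gray$ is a topological operad $P$ with a map of $\infty$-operads $P\to\M$, subject to two conditions. First, $P$ is built from the trivial operad by freely attaching cells of dimensions $0$, $1$ and $2$, in this order, along cellular maps. Second, all maps $P(r)\to\M(r)$ have simply connected homotopy fibres.
\end{definition}

We specify the map $P\to\M$ by sending the generating cells to objects, adjoint equivalences and 2-cells of $\M$.

\begin{example}\label{ex_skeleta}
Let $P_1$ have a binary 0-cell $m$, a nullary 0-cell $e$, 1-cells for the associator and the two unitors, and 2-cells for the pentagon and the triangle. Obtain $P_2$ by adding a 1-cell $R$ and the two hexagons. Obtain $P_3$ by adding a 2-cell $R_{y,x}\cdot R_{x,y}\Rightarrow1$, and put $P_k=P_3$ for $k\geq4$. Map $P_k\to\M_k$ by sending the 1-cells and 2-cells of $P_1$ to identities, and the remaining ones to $R$, $R_{-|-,-}$, $R_{-,-|-}$ and $\nu$.

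The fundamental groupoids of $P_k$ form the operad for monoidal, braided or symmetric monoidal categories. By the coherence theorems for these \cite{ML,JS}, the map $P_k\to\M_k$ is an equivalence on fundamental groupoids. It is also surjective on $\pi_2$. Indeed, the target has $\pi_2=0$ unless $k=3$, and the generators $\sigma_{x,y}$ of Lemma~\ref{lem_sylleptic} come from $P_3$. So $P_k$ is a 2-skeleton of $\M_k$.
\end{example}

Fix a 2-skeleton $P\to\M$, and strict $\M$-algebras $A,B$ with cofibrant underlying 2-categories. From now on we model $H_w(A,B)$ by the 2-category in which $f$ is a 2-functor and $\chi_w$ is a 1-cell of $[A^{\otimes r},B]$. Let $H(A,B)$ be the fibre product over $[A,B]$ of the $H_w(A,B)$, for $w$ a generating 0-cell. As usual, $w_B$ acts on a tuple of 1-cells one variable at a time, and the resulting interchangers are left implicit in pastings.

An object of $H(A,B)$ determines $\chi_w$ for every vertex $w$ of $P$, by \eqref{eq_day} and permutation of variables. A 1-cell determines $\theta_w$ for every vertex: the cell $\theta_{w(w_1,\dots,w_r)}$ is the pasting of $\theta_w$ with $w_B(\theta_{w_1},\dots,\theta_{w_r})$.

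Suppose that for each generating 1-cell $p\colon w\to w'$ we are also given an invertible modification
\begin{equation}\label{eq_chip}
\chi_p\colon fp_A\cdot\chi_w\Rightarrow\chi_{w'}\cdot p_Bf^r.
\end{equation}
We extend these to all edge paths of $P$ by three rules.
\begin{enumerate}
\item[(R1)] For an edge $p(w_1,\dots,w_r)$, paste $\chi_p$ with the naturality cell of $p_B$ at $(\chi_{w_1},\dots,\chi_{w_r})$.
\item[(R2)] For an edge $w(\dots,p,\dots)$, paste $w_B(\dots,\chi_p,\dots)$ with the naturality cell of $\chi_w$ at $p_A$.
\item[(R3)] For a concatenation, paste. For a reversed edge, take the mate of the inverse.
\end{enumerate}

\begin{definition}\label{def_mon}
A \emph{lax monoidal functor} $A\to B$ is an object of $H(A,B)$ together with cells \eqref{eq_chip}, such that for each generating 2-cell $c\colon p\Rightarrow q$ between paths from $w$ to $w'$,
\begin{equation}\label{eq_F}\tag{F}
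(\chi_{w'}\cdot c_Bf^r)\circ\chi_p=\chi_q\circ(fc_A\cdot\chi_w).
\end{equation}
It is \emph{strong} if the $\chi_w$ are equivalences. A \emph{monoidal transformation} is a 1-cell of $H(A,B)$ such that for each generating 1-cell $p\colon w\to w'$,
\begin{equation}\label{eq_T}\tag{T}
\theta_{w'}\circ\chi_p=\chi'_p\circ\theta_w.
\end{equation}
This abbreviates a commuting cube, whose other two faces are the naturality cells of $\theta$ at $p_A$ and of $p_B$ at $\theta^r$. A \emph{monoidal modification} is a 2-cell of $H(A,B)$. These form a 2-category $\Mon_P(A,B)$, which is locally fully faithful over $H(A,B)$.

The composite of lax monoidal functors $f$ and $g$ has
\begin{equation}\label{eq_comp}
\chi_w^{gf}=g\chi^f_w\cdot\chi^g_wf^r
\end{equation}
for generating $w$. For the other vertices, \eqref{eq_comp} holds up to naturality cells of $\chi^g$ at $\chi^f$. With these cells inserted, $\chi^{gf}_p$ is the pasting of $g\chi_p^f$ and $\chi^g_pf^r$. The cell $(g\theta)_w$ is $g\theta_w$ pasted with the naturality cell of $\chi^g_w$ at $\theta^r$. The cell $(\theta f)_w$ is $\theta_wf^r$ pasted with the naturality cell of $\theta$ at $\chi^f_w$. With the interchangers of $\Gray$, these operations define a Gray-category $\Mon_P$. Its objects are the strict $\M$-algebras with cofibrant underlying 2-category. For $P=P_k$ and $\M=\M_k$ we call it $\Mon_k$.
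\end{definition}

For $P_k$, these are the weak monoidal homomorphisms, transformations and modifications of \cite[Definitions 2, 3, 14 and 16]{DS} with their usual compositions, up to the direction chosen for invertible cells. In the notation of that paper, the correspondence is as follows.
\begin{center}
\begin{tabular}{l|l|l|l}
cells of $P_k$ & functor & transformation & modification\\\hline
$m$, $e$ & $\chi$, $\iota$ & $\theta_2$, $\theta_0$ & two axioms\\
associator, unitors & $\omega$, $\zeta$, $\kappa$ & three axioms & \\
pentagon, triangle & two axioms & & \\
$R$ & $u$ & one axiom & \\
hexagons & two axioms & & \\
$\nu$ & one axiom & &
\end{tabular}
\end{center}
For instance, omitting whiskering and the naturality cells from (R1) and (R2), equation \eqref{eq_F} for the first hexagon and for $\nu$ reads
\begin{align*}
R_{fx|fy,fz}\circ u_{x,z}\circ\omega_{y,x,z}\circ u_{x,y}&=\omega_{y,z,x}\circ u_{x,yz}\circ\omega_{x,y,z}\circ f(R_{x|y,z}),\\
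\nu_{fx,fy}\circ u_{y,x}\circ u_{x,y}&=f(\nu_{x,y}).
\end{align*}

\begin{remark}\label{rem_weak}
As in \cite{St1}, nothing is lost by working with these semi-strict models. Every monoidal bicategory is monoidally biequivalent to a Gray monoid \cite{GPS}. Every braided one is braided biequivalent to one as in Definition~\ref{def_braid} \cite[Theorem 27]{Gu}, and syllepses and symmetries transport along such a biequivalence. Cofibrant replacement of $\M_k$-algebras then makes the underlying 2-category cofibrant. Every pseudofunctor out of a cofibrant 2-category is equivalent to a 2-functor, and lax monoidal structures transport along equivalences. So the inclusion of $\Mon_k$ into the tricategory of fully weak structures is a triequivalence.
\end{remark}

\section{Proof of the Main Theorem}\label{sec_proof}

The comparison of morphisms does not depend on the particular operad. We prove it in the following generality in Sections~\ref{sec_homs} and~\ref{sec_comp}, and deduce Theorem~\ref{thm_main} in Section~\ref{sec_end}.

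\begin{theorem}\label{thm_ff}
Let $P$ be a 2-skeleton of a groupoidal operad $\M$ in $\Gray$. Then there is a fully faithful functor of $(\infty,3)$-categories $\Mon_P\to\Algl_{\M}(\B)$ over $\B$, which sends a strict algebra to the associated algebra in $\B$. It preserves and reflects strong morphisms.
\end{theorem}

\subsection{The hom-bicategories}\label{sec_homs}

\begin{proposition}\label{prop_homs}
There is a biequivalence $\Phi\colon\Mon_P(A,B)\to\Lax_{\M}(A,B)$ over $H(A,B)$. It preserves and reflects strong morphisms.
\end{proposition}
\begin{proof}
By Corollary~\ref{cor_conn} we may replace $\Lax_{\M}$ by $\Lax_P$. Let $P^d\subseteq P$ be the suboperad generated by the cells of dimension at most $d$. We apply Corollary~\ref{cor_cell} in each dimension, and drop $(A,B)$ from the notation.

\emph{Dimension 0.} We get $\Lax_{P^0}\simeq H$. For an arbitrary vertex $w$, evaluation at $w$ is a map $H\to H_w$ over $B^A$. On objects it is given by \eqref{eq_day}. On 1-cells it is given by \eqref{eq_day} for $B^{[1]}$ in place of $B$, which is our pasting rule for $\theta_w$. This determines the map, because $H_w\to B^A$ is locally faithful.

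\emph{Dimension 1.} Let $p\colon w\to w'$ be a generating 1-cell. By Proposition~\ref{prop_day}(2), transport along $p$ is the equivalence $H_w\to H_{w'}$ that sends $\chi$ to $fp_A\cdot\chi\cdot p_B^{\bullet}f^r$. So a path in $\D$ over $p$ from $\chi_w$ to $\chi_{w'}$ is exactly a cell \eqref{eq_chip}.

Let $H_p$ be the 2-category of tuples $(f,\chi_w,\chi_{w'},\chi_p)$. Its 1-cells are the triples $(\theta,\theta_w,\theta_{w'})$ satisfying \eqref{eq_T}, and its 2-cells are the modifications satisfying \eqref{eq_M} for $w$ and $w'$. The projection $H_p\to H_w$ is a biequivalence. Indeed, $p_B$ is an equivalence, so $(\chi_{w'},\chi_p)$ exists and is unique up to unique isomorphism, and \eqref{eq_T} can be solved uniquely for $\theta_{w'}$. Given \eqref{eq_T}, the two instances of \eqref{eq_M} are equivalent.

Thus the fibration $H_p\to H_w\times_{B^A}H_{w'}$ is the graph of transport, and it models the diagonal in Corollary~\ref{cor_cell}. Taking the pullback for every $p$, we find that $\Lax_{P^1}$ is the 2-category of Definition~\ref{def_mon} with the axioms \eqref{eq_F} left out.

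\emph{Dimension 2.} By Lemma~\ref{lem_diag}, applied twice, $H_w\to H_w^{S^1}$ is a full embedding. Hence so is $\Lax_P\to\Lax_{P^1}$. Its image consists of the maps $P^1\to\D$ such that, for each generating 2-cell $c\colon p\Rightarrow q$, the images of $p$ and $q$ are homotopic over $c$.

We compute the image of an edge path. Formula \eqref{eq_day} is natural in $w,w_1,\dots,w_r$. When one of these runs along an edge, each of the two factors of \eqref{eq_day} sweeps out a square, and the resulting path in $\D$ is the pasting of the two squares.
\begin{itemize}
\item If $w$ runs along $p$, the squares are $\chi_p$ and the naturality cell of $p_B$. This is (R1).
\item If some $w_i$ runs along $p$, the squares are the naturality cell of $\chi_w$ and $w_B(\dots,\chi_p,\dots)$. This is (R2).
\end{itemize}
The associativity constraints of \eqref{eq_day} are those of \eqref{eq_multi}. For a strict algebra they consist of the interchangers which we left implicit. Concatenation and reversal of paths give (R3). So the images of $p$ and $q$ are the cells $\chi_p$ and $\chi_q$ of Section~\ref{sec_functors}. By Proposition~\ref{prop_day}(2), the homotopy $c$ identifies transport along $p$ with transport along $q$ by means of $fc_A$ and $c_Bf^r$. The two paths are therefore homotopic over $c$ if and only if \eqref{eq_F} holds.

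Finally, a lax $\M$-monoidal functor is strong if and only if $\chi_w$ is an equivalence for every operation $w$. Each operation is connected to a composite of generating 0-cells, so it suffices to test those.
\end{proof}

\subsection{Composition}\label{sec_comp}

Let $\mathcal{I}$ be the free category with one object $o$ and, for each generating 0-cell $w$ of arity $r$, one further object with $r+1$ arrows to $o$. Let $\mathcal{R}=\Fun(\mathcal{I},\B)$, enriched over $\B$. An $\M$-algebra $A$ gives a diagram $NA\in\mathcal{R}$, consisting of $A$ and the comma objects $A_w$ with their projections. Lemma~\ref{lem_yoneda} gives
\begin{equation}\label{eq_R}
\mathcal{R}(NA,NB)\simeq H(A,B).
\end{equation}

\begin{lemma}\label{lem_N}
The assignment $A\mapsto NA$ extends to functors of $(\infty,3)$-categories
\[\Mon_P\longrightarrow\mathcal{R}\longleftarrow\Algl_{\M}(\B).\]
Under \eqref{eq_R}, both act on hom-objects by the forgetful maps to $H(A,B)$.
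\end{lemma}
\begin{proof}
Consider the diagram in $\M^{\otimes}$ formed by the active morphism $w\colon\langle r\rangle\to\langle1\rangle$ and the $r$ inert morphisms $\langle r\rangle\to\langle1\rangle$. Then $A_w$ is the bicategory of those lifts of this diagram to $A^{\otimes}$ which are cocartesian over the inert morphisms. Its projections are evaluations at the $r+1$ ends. Postcomposition therefore defines the functor on the right. Under Lemma~\ref{lem_yoneda} it sends $F$ to its values on the multimorphisms $1_{w_A(x)}$, and this is the restriction of $F$ to $P^0$.

For the functor on the left, model $A_w$ by the following 2-category. Its objects are the triples $(x,z,\phi)$. Its 1-cells are the triples $(a,b,\sigma)$ with $\sigma\colon b\cdot\phi\Rightarrow\phi'\cdot w_A(a)$ invertible. Its 2-cells are the 2-cells of $A^r\times A$ compatible with $\sigma$. The cells of $\Mon_P$ act as follows.
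\begin{itemize}
\item A lax monoidal functor sends $\phi$ to $f\phi\cdot\chi_w$. It sends $\sigma$ to $f\sigma$ pasted with the naturality cell of $\chi_w$ at $a$.
\item A monoidal transformation gives the transformation whose component at $\phi$ is $(\theta_x,\theta_z,\sigma)$, where $\sigma$ is $\theta_w$ pasted with the naturality cell of $\theta$ at $\phi$. Its naturality cells are those of $\theta$. They are 2-cells of $B_w$ because $\theta_w$ is a modification.
\item A monoidal modification gives the components $(s_x,s_z)$. They are 2-cells of $B_w$ by \eqref{eq_M}.
\end{itemize}
By \eqref{eq_comp} we have $g(f\phi\cdot\chi^f_w)\cdot\chi^g_w=gf\phi\cdot\chi_w^{gf}$, and the same identity holds for the cells $\sigma$. Substituting the formulas for $(g\theta)_w$ and $(\theta f)_w$ shows that whiskering is also preserved strictly, as is composition of transformations. All equations between 2-cells of $B_w$ can be checked in $B^r\times B$, where they hold. So we have an $\mathcal{I}$-indexed diagram of Gray-functors $\Mon_P\to\Gray$. Localising gives the required functor, and evaluating at $\phi=1$ returns $\chi_w$ and $\theta_w$.
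\end{proof}

\begin{lemma}\label{lem_comp}
Let $f\colon A\to B$ and $g\colon B\to C$ be morphisms of $\Mon_P$. The equivalence in $\mathcal{R}(NA,NC)$ between the images of $\Phi(g)\Phi(f)$ and $\Phi(gf)$ given by Lemma~\ref{lem_N} lifts to $\Lax_{\M}(A,C)$. The same holds for identities.
\end{lemma}
\begin{proof}
Put $F=\Phi(f)$ and $G=\Phi(g)$. By Proposition~\ref{prop_homs}, we must show that the cells $\chi_p$ of $GF$ are those of Definition~\ref{def_mon}.

The data $\chi_w$ and $\chi_p$ of a lax $\M$-monoidal functor are its values on cocartesian multimorphisms and on paths of these. So the data of $GF$ arise by applying $G$ to those of $F$. By Lemma~\ref{lem_yoneda}, $G$ acts on multimorphisms over $w$ by $\phi\mapsto g\phi\cdot\chi^g_w$, naturally in $w\in\M(r)$. Hence it sends $\chi^f_w$ to \eqref{eq_comp}; for generating $w$ this is the identification in the statement. By naturality in $w$, it sends $\chi^f_p$ to the pasting of $g\chi^f_p$ and $\chi^g_pf^r$.

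The ends of $p$ may be composite vertices, so it remains to identify the constraint
\[G(\phi(\psi_1,\dots,\psi_r))\cong(G\phi)(G\psi_1,\dots,G\psi_r).\]
This is a modification on the bicategory of composable tuples $(\phi,\psi_1,\dots,\psi_r)$. The inclusion of the tuples of identities is left adjoint to the projection onto the inputs. As in Lemma~\ref{lem_yoneda}, the modification is thus determined by its values on tuples of identities. There it is trivial, by the definition of $\chi^g$ on composite vertices. The naturality cell of $\chi^g_w$ at $(\psi_1,\dots,\psi_r)$ gives a parallel modification with the same property, so the two agree. For $\psi_i=\chi^f_{w_i}$, these are the cells inserted in Definition~\ref{def_mon}.

The identity of $A^{\otimes}$ has trivial data, which settles the case of identities.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_ff}]
Form the pullback of $(\infty,3)$-categories $\Mon_P\times_{\mathcal{R}}\Algl_{\M}(\B)$. Each strict algebra $A$ defines an object of it, and the hom-object from $A$ to $B$ is
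\[\Mon_P(A,B)\times_{H(A,B)}\Lax_{\M}(A,B).\]
The map $\Mon_P(A,B)\to H(A,B)$ is locally fully faithful, and $\Phi$ is an equivalence over $H(A,B)$. By Lemma~\ref{lem_diag}, the graph of $\Phi$ is therefore a \emph{full} sub-bicategory $\mathcal{Z}(A,B)$ of this hom-object.

Whether a map factors through a full sub-bicategory can be tested on objects, and the factorisation is then unique. By Lemma~\ref{lem_comp}, the $\mathcal{Z}(A,B)$ contain the identities and are closed under composition. So they are the hom-objects of an $(\infty,3)$-category $\mathcal{Z}$, with projections
\[\Mon_P\longleftarrow\mathcal{Z}\longrightarrow\Algl_{\M}(\B).\]
Both are fully faithful, and the left one is surjective on objects. Inverting it gives the required functor. This functor lies over $\mathcal{R}$, hence over $\B$, and acts on hom-objects by $\Phi$.
\end{proof}

\subsection{The little cubes operads}\label{sec_end}

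\begin{proof}[Proof of Theorem~\ref{thm_main}]
By Example~\ref{ex_skeleta}, Theorem~\ref{thm_ff} and Theorem~\ref{thm_operads}, we have functors
\[\Mon_k\longrightarrow\Algl_{\M_k}(\B)\longrightarrow\Algl_{\E_k}(\B),\]
where the second is restriction along $\E_k\to\tau_{\leq2}\E_k\simeq\M_k$. The first is fully faithful, and it is essentially surjective by Proposition~\ref{prop_rect}. The second is fully faithful by Corollary~\ref{cor_conn}. It is essentially surjective because the mapping spaces of $\B$ are 2-types. Both preserve and reflect strong morphisms.

The 2-skeleta $P_k$ are nested and have the same 0-cells. So $\mathcal{R}$ does not depend on $k$, and the maps $\Phi$ commute with forgetting cells. The forgetful functors therefore preserve the graphs $\mathcal{Z}$. Together with the compatibility in Theorem~\ref{thm_operads}, this shows that the equivalences commute with the forgetful functors.
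\end{proof}

\subsection{Variations}\label{sec_var}

Reversing 1-cells is a symmetric monoidal automorphism of both $\Gray$ and $\B$. On either side of Theorem~\ref{thm_main}, an oplax monoidal functor $A\to B$ is by definition a lax monoidal functor $A^{\mathrm{op}}\to B^{\mathrm{op}}$. Theorem~\ref{thm_ff} for the operads $\M_k^{\mathrm{op}}$ thus gives the same equivalences for oplax functors.

One can also weaken the transformations. Let $\Fun^{\mathrm{lax}}$ and $\Fun^{\mathrm{oplax}}$ be the bicategories of pseudofunctors and lax, respectively oplax, natural transformations. They are the derived internal homs of the lax Gray tensor product \cite{AL}, so
\[\Map(K,\Fun^{\mathrm{lax}}(A,B))\simeq\Map(A,\Fun^{\mathrm{oplax}}(K,B)).\]
The functor $\Fun^{\mathrm{oplax}}(K,-)$ preserves limits, and hence algebras. Define $\Lax^+_{\cO}(A,B)\in\B$ by \eqref{eq_power}, with $\Fun^{\mathrm{oplax}}(K,B)$ in place of $B^K$. Define $\mathrm{Mon}^+_k(A,B)$ as in Definition~\ref{def_mon}, but let $\theta$ be lax natural, and let $\theta_w$ be an arbitrary modification directed like the naturality cells of $\theta$. Lax transformations satisfy only a lax interchange law and do not form a tricategory, so we compare the hom-bicategories.

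\begin{proposition}
For all objects $A,B$ of $\Mon_k$ there is a biequivalence $\mathrm{Mon}^+_k(A,B)\simeq\Lax^+_{\E_k}(A,B)$.
\end{proposition}
\begin{proof}
The functor $K\mapsto H_w(A,\Fun^{\mathrm{oplax}}(K,B))^{\simeq}$ is represented by
\[H^+_w=\Fun^{\mathrm{lax}}(A,B)\times_{\Fun^{\mathrm{lax}}(A^r,B)^2}\Fun^{\mathrm{lax}}(A^r\times[1],B).\]
This bicategory has the same objects as $H_w$, and its 1-cells are the pairs $(\theta,\theta_w)$ just described. So Corollaries~\ref{cor_conn} and~\ref{cor_cell} hold for $\Lax^+$, with $H_w^+\to\Fun^{\mathrm{lax}}(A,B)$ in place of $H_w\to B^A$. This map is again locally faithful. The proof of Proposition~\ref{prop_homs} never inverts $\theta_w$. The only naturality cells of $\theta$ it uses are those at the equivalences $p_A$, and these are invertible for every lax transformation. That proof therefore applies unchanged.
\end{proof}

For terminal $A$, this describes pseudomonoids in $B$, plain, braided or symmetric, together with their lax morphisms.

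\section*{Concluding remarks}

The axioms (B1)--(B4), (S1) and (S2) enter the proof through the homotopy types of the operads $\M_k$, that is, through the objects. The shape of all higher cells is dictated by the 2-skeleta $P_k$, which encode the definitions of monoidal, braided and symmetric monoidal categories. This explains why the axioms for a monoidal functor of bicategories resemble those for a monoidal category, and why symmetries impose no condition on functors.

Theorem~\ref{thm_ff} applies to any other operadic structure on bicategories for which a 2-skeleton is known. We have worked throughout with the cartesian product of bicategories. Lax morphisms of algebras in a general symmetric monoidal tricategory, such as one of linear 2-categories, are not covered here.

\end{document}
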